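\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mbar}{\overline{\mathcal M}_{\rm KSB}}
\newcommand{\LCM}{\mathcal L_{\rm CM}}
\newcommand{\WP}{{\rm WP}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\epsilon}

\title[The Weil-Petersson potential]{A variational proof of the continuity of the Weil-Petersson potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mbar$ be the KSB compactification of the moduli space of canonically polarized manifolds of dimension $n$. Song, Sturm and Wang proved that the Weil-Petersson metric extends to $\Mbar$ as a closed positive current with continuous local potentials. We give a short proof, which uses neither semistable reduction nor any pointwise lower bound or derivative estimate for the K\"ahler-Einstein potentials. It combines the variational principle with a volume estimate, which is reduced to one-parameter families by the curve selection lemma.
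\end{abstract}

\maketitle

\section{Introduction}

The Weil-Petersson metric on the moduli space $\mathcal M_g$ of curves of genus $g\geq2$ is singular along the boundary of the Deligne-Mumford compactification. Wolpert \cite{W} showed that the singularity is mild: across the boundary, the metric is a positive current whose local potentials are continuous.

In higher dimensions one considers projective manifolds $X$ with $K_X$ ample, which are K\"ahler-Einstein by the work of Aubin and Yau \cite{Au,Y}. Fix the dimension $n$ and the volume $V=K_X^n$, and let $\Mbar$ be the closure of the locus of such manifolds in the coarse moduli space of stable varieties. Here a \emph{stable variety} is a projective variety, possibly reducible, with semi-log canonical singularities and ample canonical class. The space $\Mbar$ is projective \cite{K2}. It carries the ample CM line bundle $\LCM$ \cite{PX}, whose fiber at $[X]$ is the Deligne pairing of $n+1$ copies of $K_X$.

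The K\"ahler-Einstein metric of $X$ induces a norm $h_\WP$ on this fiber. On families of manifolds, the curvature of $h_\WP$ is the Weil-Petersson form $\omega_\WP\geq0$, suitably normalized \cite{FS,Sch}. Berman and Guenancia \cite{BG} constructed K\"ahler-Einstein metrics of finite energy on all stable varieties, so $h_\WP$ is defined at the boundary as well; see (\ref{hwp}). Fix a Fubini-Study metric $h_\FS$ on $\LCM$, with curvature $\omega_\FS$, and write
$$h_\WP=h_\FS\,e^{-\varphi_\WP}.$$
The following is the main theorem of Song, Sturm and Wang \cite{SSW2}. It had been conjectured in \cite{BG}.

\begin{theorem}\label{main}
The metric $h_\WP$ is continuous, that is, $\varphi_\WP\in C^0(\Mbar)$. Moreover $\varphi_\WP$ is $\omega_\FS$-plurisubharmonic. Hence $\omega_\WP$ has a unique extension to $\Mbar$ as a closed positive current with continuous local potentials.
\end{theorem}

The purpose of this paper is to give a simpler proof. The argument of \cite{SSW2} starts from semistable reduction over a base of arbitrary dimension \cite{ALT}. On a further toric modification it derives a log-log lower bound for the K\"ahler-Einstein potentials, and it converts this bound, through capacity estimates, into decay of their sublevel sets. It concludes with the higher order estimates and the smooth convergence established in \cite{SSW1}. None of these steps is needed below, and we use no result of \cite{SSW1,SSW2}. The only pointwise estimate we need for the potentials is the upper bound obtained by evaluating the equation at a maximum. We do not reprove the two other theorems of \cite{SSW2}, which concern the potentials themselves.

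We work with the same families as \cite{SSW2}.

\begin{definition}
A \emph{stable family} is a flat projective morphism $\pi:\cX\to B$ of normal varieties, such that $K_{\cX/B}$ is $\mathbb Q$-Cartier and $\pi$-ample, every fiber $X_t$ is stable, and the general fiber is smooth. We write $B^\circ$ for the set of $t\in B$ with $X_t$ smooth.
\end{definition}

Locally on $B$, a pluricanonical embedding gives a Fubini-Study form $\chi$ and an adapted volume form $\Omega_t$ on each fiber (Section 2). The total mass of $\Omega_t$ may blow up as $X_t$ degenerates. The singularities of the fibers enter our estimates through the following bound for the function $\rho=\log(\chi^n/\Omega_t)$.

\begin{theorem}\label{volume}
For every compact semialgebraic set $K\subset B$ there is $C>0$ such that
$$\int_{X_t\cap\{\rho\geq-s\}}\Omega_t\ \leq\ C(1+s)^{2n}\qquad\text{for all } s\geq0 \text{ and } t\in K\cap B^\circ.$$
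\end{theorem}

To prove it, we compare the integral with a semialgebraic function, up to the factor $(1+s)^{2n}$. An unbounded semialgebraic function grows like a power along some arc, whereas the mass of $\Omega_t$ grows at most logarithmically along arcs. Theorem \ref{volume} then shows that a barrier $w$, comparable to $-|\rho|^{1/4}$ near the singularities, has bounded energy and makes $e^{\e w}\Omega_t$ uniformly integrable. The Weil-Petersson potential is the maximum of a concave functional, and averaging with $w$ allows us to move competitors between nearby fibers at small cost.

Several ideas come from earlier work. The variational principle is that of \cite{BBGZ,BG}. Pan and Trusiani \cite{PT} developed the variational method in families of Fano varieties. Their notion of convergence is used in Section 5, and Lemma \ref{usc} is an easy variant of their semicontinuity theorem for the energy, which assumes a normal central fiber. Barriers obtained by composing with a convex function are standard, see \cite{GZ,DGG,SSW2}. Lemma \ref{curve} is well known, see \cite{BJ}. Lemma \ref{weak} is an elementary substitute for the theorem of Comte, Lion and Rolin \cite{CLR} on volumes of subanalytic families.

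The paper is organized as follows. Section 2 fixes the notation and recalls the variational principle. Theorem \ref{volume} is proved in Section 3, and the barrier is constructed in Section 4. In Section 5 we prove continuity over the base of a stable family, and in Section 6 we deduce Theorem \ref{main}.

\section{Stable families and the variational principle}

In this section we collect the facts we need about a single fiber, and describe the function $\rho$. We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and abbreviate plurisubharmonic to psh.

Let $\pi:\cX\to B$ be a stable family with $B$ affine. Choose $m$ and sections $\eta_0,\dots,\eta_N$ of the line bundle $mK_{\cX/B}$ which embed $\cX$ in $B\times\PP^N$. On $\PP^N$ and on the regular part $X_t^\reg$ respectively, define
$$\chi=\frac1m\,dd^c\log\sum_j|z_j|^2,\qquad \Omega_t=\Big(\sum_j|\eta_j|^2\Big)^{1/m}.$$
We write $\chi_u=\chi+dd^cu$. All forms are restricted to fibers, and integrals over $X_t$ are taken over $X_t^\reg$. Thus $\int_{X_t}\chi^n=V$.

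Let $\cP_t$ be the set of $\chi$-psh functions on $X_t^\reg$ which are bounded above and not identically $-\infty$ on any component. These are the $\chi$-psh functions on a resolution of the normalization of $X_t$, where $\chi$ is semipositive and big on each component. The Monge-Amp\`ere energy is
$$E_t(u)=\frac1{n+1}\sum_{j=0}^n\int_{X_t}u\,\chi_u^j\wedge\chi^{n-j}$$
for bounded $u\in\cP_t$, and $E_t(u)=\lim_k E_t(\max(u,-k))$ in general. It is increasing, concave and continuous along decreasing sequences. It satisfies $E_t(u+c)=E_t(u)+cV$ and, when $u$ and $v$ have finite energy,
\begin{equation}\label{tangent}
E_t(u)\leq E_t(v)+\int_{X_t}(u-v)\,\chi_v^n;
\end{equation}
see \cite[\S2]{BEGZ} and \cite[\S2]{BBGZ}.

By \cite{Au,Y} for $t\in B^\circ$, and by \cite[Theorems A and C]{BG} in general, there is a unique $\varphi_t\in\cP_t$ of finite energy with
\begin{equation}\label{KE}
\chi_{\varphi_t}^n=e^{\varphi_t}\Omega_t,\qquad \int_{X_t}e^{\varphi_t}\Omega_t=V.
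\end{equation}
It is smooth if $t\in B^\circ$. The \emph{Weil-Petersson potential} of the family is
$$\psi(t)=E_t(\varphi_t).$$
Taking $v=\varphi_t$ in (\ref{tangent}) and using $(a-b)e^b\leq e^a-e^b$, we obtain the variational principle
\begin{equation}\label{var}
\psi(t)\ \geq\ E_t(u)-\int_{X_t}e^u\,\Omega_t+V\qquad\text{for all }u\in\cP_t.
\end{equation}

We also need to approximate from the ambient space.

\begin{lemma}\label{approx}
If $u\in\cP_t$ tends to $-\infty$ at the singular points of $X_t$, then there are smooth $\chi$-psh functions $v_k$ on $\PP^N$ which decrease to $u$ on $X_t^\reg$.
\end{lemma}

\begin{proof}
Extend $u$ by $-\infty$. The extension is upper semicontinuous, and is $\chi$-subharmonic or identically $-\infty$ along each holomorphic disc in $X_t$. By \cite[Theorem 5.3.1]{FN}, such a function is locally the restriction of an ambient $\chi$-psh function. By \cite[Corollary C]{CGZ}, a function with this local property on an analytic subset of $\PP^N$ is a decreasing limit of smooth $\chi$-psh functions on $\PP^N$.
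\end{proof}

Let $\Sigma\subset\cX$ be the union of the singular sets of the fibers. It has codimension at least two, since all fibers are reduced and the general one is smooth. Off $\Sigma$, the map $\pi$ is locally a holomorphic product, and $\rho=\log(\chi^n/\Omega_t)$ is a smooth function.

\begin{lemma}\label{rho}
The function $e^\rho$ is semialgebraic, and $\rho$ tends to $-\infty$ at every point of $\Sigma$. On each $X_t^\reg$ we have $dd^c\rho\geq-A\chi$, where $A=m(n+1)+1$.
\end{lemma}

\begin{proof}
In fiber coordinates $x_1,\dots,x_n$, write $\eta_j=Z_j\,(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$ and $Z=(Z_0,\dots,Z_N)$. The formula for the Fubini-Study volume form gives
$$e^\rho=c\,\frac{|Z\wedge\partial_1Z\wedge\dots\wedge\partial_nZ|^2}{|Z|^{2(n+1)+2/m}}$$
for a constant $c>0$. The logarithm of the numerator is psh and $dd^c\log|Z|^2=m\chi$, which proves the last assertion. The $x_i$ can be chosen among affine coordinates of $\PP^N$. Then $Z$ and $\partial_iZ$ are regular on Zariski open sets covering $\cX\setminus\Sigma$, so $e^\rho$ is semialgebraic.

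Let $p\in\Sigma\cap X_t$, say with $z_0(p)\neq0$, and put $\zeta_j=z_j/z_0$. For each set $I$ of $n$ indices, write $(d\zeta_I)^{\otimes m}=g_I\eta_0$, where $d\zeta_I=\bigwedge_{i\in I}d\zeta_i$. By normality $g_I$ is holomorphic near $p$, and $e^\rho$ is comparable to $\sum_I|g_I|^{2/m}$ there. So it suffices to show that $g_I(p)=0$ for all $I$.

Suppose that $g_I$ has no zero on a neighborhood $U$ of $p$. Then the $\zeta_i$, $i\in I$, are fiber coordinates at every point of $U\setminus\Sigma$. The $n$ vector fields $\partial/\partial\zeta_i$ along the fibers extend holomorphically to $U$, again by normality, and they are independent at $p$. Their flows (see \cite{R}) preserve $X_t$ and its singular set. That set therefore has dimension $n$, which is impossible since $X_t$ is reduced.
\end{proof}

\section{The volume estimate}

In this section we prove Theorem \ref{volume}. We begin with the case of a curve.

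\begin{lemma}\label{curve}
Let $T$ be a smooth algebraic curve with local coordinate $\tau$ at a point $o$. Let $\gamma:T\to B$ be a morphism with $\gamma(T\setminus\{o\})\subset B^\circ$. Then, as $\tau\to0$,
$$\int_{X_{\gamma(\tau)}}\Omega_{\gamma(\tau)}=O\big(\big|\log|\tau|\big|^n\big).$$
\end{lemma}

\begin{proof}
The space $\cY=\cX\times_BT$ is normal, $mK_{\cY/T}$ is the pullback of $mK_{\cX/B}$, and the fiber $Y_o$ is semi-log canonical. By inversion of adjunction (\cite{Ka}, \cite[\S2.1]{K2}), the pair $(\cY,Y_o)$ is log canonical.

Take a log resolution which is an isomorphism off $Y_o$. Cover its special fiber by finitely many small polydiscs, with coordinates $|y_i|<1$, in which $\tau=y_0^{a_0}\cdots y_q^{a_q}$ with all $a_i\geq1$. Put
$$\sigma=\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_q}{y_q}\wedge dy_{q+1}\wedge\dots\wedge dy_n.$$
Log canonicity says that the pullback of $(d\tau/\tau)^{\otimes m}\otimes\eta_j$ is a holomorphic multiple of $(dy_0/y_0\wedge\sigma)^{\otimes m}$. Since $d\tau/\tau\wedge\sigma=a_0\,dy_0/y_0\wedge\sigma$, it follows that $\Omega_{\gamma(\tau)}\leq C|\sigma|^2$ on the fiber over $\tau$. On this fiber the map $(y_1,\dots,y_n)$ is at most $a_0$ to one, and $|\tau|\leq|y_i|<1$ for $1\leq i\leq q$. So the integral of $|\sigma|^2$ is $O(|\log|\tau||^q)$.
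\end{proof}

The integral of a semialgebraic function need not depend semialgebraically on parameters, but it does so up to a logarithmic factor. We give the cube $[-1,1]^k$ its Lebesgue probability measure $dy$.

\begin{lemma}\label{weak}
Let $S$ be a semialgebraic set and $f$ a semialgebraic function on $S\times[-1,1]^k$, with $1\leq f(z,y)\leq R(z)$. There is a semialgebraic function $M$ on $S$, with $1\leq M\leq R$, such that
$$M(z)\leq\int f(z,y)\,dy\leq(1+\log R(z))^k\,M(z).$$
\end{lemma}

\begin{proof}
Suppose that $k=1$, and let $\mu(z,\lambda)$ be the measure of $\{y:f(z,y)\geq\lambda\}$. By cylindrical decomposition \cite[\S2.3]{BCR}, this set is a union of boundedly many points and intervals, whose endpoints are semialgebraic in $(z,\lambda)$. So $\mu$ is semialgebraic. By the Tarski-Seidenberg theorem, so is the weak $L^1$ norm
$$M(z)=\sup_{\lambda>0}\lambda\,\mu(z,\lambda).$$
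We have $1\leq M\leq\int f\,dy\leq R$ and
$$\int f\,dy=1+\int_1^R\mu(z,\lambda)\,d\lambda\leq M+M\log R.$$
For general $k$, apply this to one variable at a time, treating the remaining ones as parameters.
\end{proof}

\noindent{\it Proof of Theorem \ref{volume}.} Put $K^\circ=K\cap B^\circ$. For $t\in K^\circ$ and $R\geq1$, let
$$J(t,R)=\int_{X_t}\min(e^{-\rho},R)\,\chi^n\ \leq\ \int_{X_t}\Omega_t.$$
The integral in the theorem is at most $J(t,e^s)$. So it suffices to prove that $J(t,R)\leq C(1+\log R)^{2n}$.

We first replace $J$ by an integral over a cube. Cover $\PP^N$ by the closed unit polydiscs $P_i=\{|z_j|\leq|z_i|\text{ for all }j\}$, and consider the finitely many coordinate projections $p:P_i\to\CC^n$. Their images lie in $[-1,1]^{2n}$. On $X_t\cap P_i$, the form $\chi^n$ is comparable to $\sum_pp^*dy$, with constants independent of $t$.

Let $F(t,y)$ be the set of $x\in X_t$ such that, for one of these projections, $p(x)=y$ and $p|_{X_t}$ is unramified at $x$. By B\'ezout's theorem, the cardinality of $F(t,y)$ is bounded. The function
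$$f(t,R,y)=\max\Big(\{1\}\cup\big\{\min(e^{-\rho(x)},R):x\in F(t,y)\big\}\Big)$$
is semialgebraic by Lemma \ref{rho}, and $1\leq f\leq R$. The change of variables formula gives $C^{-1}J\leq\int f\,dy\leq C(1+J)$. Lemma \ref{weak} now provides a semialgebraic function $M(t,R)\geq1$ with
\begin{equation}\label{sandwich}
J(t,R)\leq C(1+\log R)^{2n}M(t,R),\qquad M(t,R)\leq C\Big(1+\int_{X_t}\Omega_t\Big).
\end{equation}

It remains to show that the finite semialgebraic function $M^*(t)=\sup_RM(t,R)$ is bounded on $K^\circ$. If it is not, the closure of the graph of $1/M^*$ contains a point $(t_*,0)$. The Nash curve selection lemma \cite[Proposition 8.1.13]{BCR} gives a real analytic semialgebraic arc $(\gamma(\tau),\beta(\tau))$, equal to $(t_*,0)$ at $\tau=0$, which lies in the graph for small $\tau>0$. As $\beta(\tau)=O(\tau)$, we get
\begin{equation}\label{power}
M^*(\gamma(\tau))\geq c/\tau
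\end{equation}
for some $c>0$.

The coordinates of $\gamma$ are convergent power series which are algebraic over $\CC(\tau)$. Hence $\gamma$ extends to a morphism to $B$ from a smooth complex algebraic curve with local coordinate $\tau$. After shrinking the curve, all points other than $\tau=0$ map to the Zariski open set $B^\circ$. Lemma \ref{curve} and (\ref{sandwich}) give $M^*(\gamma(\tau))=O(|\log\tau|^n)$, which contradicts (\ref{power}). \qed

\section{The barrier function}

In this section we construct the barrier. Fix a point $0\in B$ and a compact semialgebraic neighborhood $K$ of it. From now on we work over $K$, and $t\to0$ means that $t$ tends to $0$ in $K^\circ=K\cap B^\circ$.

By Lemma \ref{rho}, $\rho$ is bounded above. So we can choose $C_0$ such that $\ell=(\rho-C_0)/A\leq-1$, and then $\chi_\ell\geq0$ on the fibers. Define
$$w=-(-\ell)^{1/4}.$$
This function tends to $-\infty$ along $\Sigma$, so each set $\{w\geq-r\}$ is a compact subset of $\cX\setminus\Sigma$. Since $\rho=C_0-Aw^4$, we also have
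\begin{equation}\label{dom}
\chi^n\leq|w|\,\chi^n=|w|e^\rho\,\Omega_t\leq Ce^w\,\Omega_t.
\end{equation}

\begin{proposition}\label{barrier}
The restriction of $w$ to each fiber belongs to $\cP_t$. There are constants $C$ and $C_\e$ such that, for all $t\in K^\circ$ and $\e>0$,
$$\int_{X_t}e^{\e w}\,\Omega_t\leq C_\e,\qquad E_t(w)\geq-C.$$
\end{proposition}

\begin{proof}
By Theorem \ref{volume}, the set $X_t\cap\{w\geq-r\}$ has $\Omega_t$-measure at most $Cr^{8n}$ for $r\geq1$. This gives the first bound.

For $0<a<1$, the function $h(x)=-(-x)^a$ satisfies $0<h'<1$ on $(-\infty,-1]$. Therefore
$$\chi_{h(\ell)}=(1-h')\chi+h'\chi_\ell+h''\,d\ell\wedge d^c\ell\ \geq\ a(1-a)(-\ell)^{a-2}\,d\ell\wedge d^c\ell.$$
The case $a=1/4$ shows that $w\in\cP_t$. The case $a=1/2$ reads $4\,dw\wedge d^cw\leq\chi_{-w^2}$.

For $t\in K^\circ$, the function $w$ is smooth on the compact manifold $X_t$. Apply (\ref{tangent}) with $u=0$ and $v=w$, and integrate by parts:
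\begin{align*}
E_t(w)\geq\int_{X_t}w\,\chi_w^n&=\int_{X_t}w\,\chi^n-\sum_{j=0}^{n-1}\int_{X_t}dw\wedge d^cw\wedge\chi_w^j\wedge\chi^{n-1-j}\\
&\geq\int_{X_t}w\,\chi^n-\frac{nV}4.
\end{align*}
The last integral is bounded, by (\ref{dom}) and the first bound.
\end{proof}

\begin{lemma}\label{conv}
Let $G$ be a continuous function on $\pi^{-1}(K)\setminus\Sigma$, with $|G|\leq Ce^{\e w}$ for some $\e>0$. Then $G$ is $\Omega_0$-integrable, and
$$\lim_{t\to0}\int_{X_t}G\,\Omega_t=\int_{X_0}G\,\Omega_0.$$
In particular, $E_t(v)\to E_0(v)$ for every smooth $\chi$-psh function $v$ on $\PP^N$.
\end{lemma}

\begin{proof}
If $G$ has compact support, use a partition of unity and local product charts. Applying this case to cutoffs of $e^{\e w}$, we see that the first bound of Proposition \ref{barrier} also holds for $t=0$. For general $G$, the integral of $|G|\,\Omega_t$ over $\{w<-r\}$ is then at most $CC_{\e/2}e^{-\e r/2}$, for all $t\in K^\circ\cup\{0\}$. This reduces the claim to the case of compact support.

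The integrand defining $E_t(v)$ is bounded by a multiple of $\chi^n$, so the last assertion follows from (\ref{dom}).
\end{proof}

\section{Continuity over the base of a stable family}

In this section we prove the following.

\begin{proposition}\label{cont}
The function $\psi$ is continuous on $B$.
\end{proposition}

Let $t_j\to0$ in $K^\circ$. As in \cite{PT}, we say that $u_j\in\cP_{t_j}$ \emph{converges} to $u\in\cP_0$ if it does so in $L^1_{\rm loc}$ in every product chart of $\cX\setminus\Sigma$ around a point of $X_0^\reg$. In such a chart, adding a local potential of $\chi$ turns the $u_j$ into psh functions on a fixed domain, so the usual compactness theorem and Hartogs' lemma apply \cite[\S3.2]{H}. Limits taken in different charts agree, since they are determined by the weak limit of the measures $u_j\Omega_{t_j}$. In particular, if $u_j\leq C$ and $\int_{X_{t_j}}u_j\chi^n\geq-C$, then a subsequence converges.

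\begin{lemma}\label{usc}
Suppose that $u_j$ converges to $u$, and that $u_j\leq\e w+C$ for some fixed $\e>0$. Then $\limsup_jE_{t_j}(u_j)\leq E_0(u)$.
\end{lemma}

\begin{proof}
We have $u\leq\e w+C$, so Lemma \ref{approx} gives functions $v_k$ decreasing to $u$. Fix $k$, and choose $r$ with $C-\e r\leq\min v_k$. On $\{w<-r\}$ we have $u_j\leq v_k$. On the compact set $\{w\geq-r\}$, Hartogs' lemma gives $u_j\leq v_k+o(1)$, uniformly as $j\to\infty$. By monotonicity of the energy and Lemma \ref{conv},
$$\limsup_jE_{t_j}(u_j)\leq\lim_jE_{t_j}(v_k)=E_0(v_k).$$
Now let $k\to\infty$.
\end{proof}

Taking $u_j=w$ shows that $E_0(w)\geq-C$. So both bounds of Proposition \ref{barrier} hold on $X_0$ as well. For $u\in\cP_t$ and $0<\e<1$, put
$$u^\e=(1-\e)u+\e w.$$
Since $E_t$ is concave and the exponential is convex, for $t\in K^\circ\cup\{0\}$ we have
\begin{equation}\label{mix}
E_t(u^\e)\geq(1-\e)E_t(u)-C\e,\qquad\int_{X_t}e^{u^\e}\Omega_t\leq\int_{X_t}e^u\,\Omega_t+C\e.
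\end{equation}
Here and below, $C$ does not depend on $\e$, $t$, $u$ or $k$.

\medskip
\noindent{\it Proof of Proposition \ref{cont}.} Since $B^\circ$ is dense and the point $0\in B$ is arbitrary, it suffices to show that $\psi(t)\to\psi(0)$ as $t\to0$ in $K^\circ$.

\smallskip
\emph{The lower bound.} By Lemma \ref{approx}, choose functions $v_k$ decreasing to $\varphi_0^\e$ on $X_0^\reg$. By (\ref{var}) with $u=v_k^\e$, and by (\ref{mix}),
$$\psi(t)\geq(1-\e)E_t(v_k)-C\e-\int_{X_t}e^{v_k^\e}\,\Omega_t+V.$$
Lemma \ref{conv} allows us to let $t\to0$ in both terms. We then let $k\to\infty$, using dominated convergence in the integral, and obtain
$$\liminf_{t\to0}\psi(t)\geq(1-\e)E_0(\varphi_0^\e)-C\e-\int_{X_0}e^{(\varphi_0^\e)^\e}\,\Omega_0+V.$$
By (\ref{mix}) and (\ref{KE}), the right side is at least $(1-\e)^2\psi(0)-C\e$. Letting $\e\to0$ gives $\liminf\psi(t)\geq\psi(0)$.

\smallskip
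\emph{The upper bound.} Let $t\in K^\circ$. At a maximum point of $\varphi_t$ we have $e^{\varphi_t}\Omega_t\leq\chi^n$, so $\varphi_t\leq\sup\rho\leq C$. On the other hand, (\ref{tangent}) with $v=0$ and (\ref{var}) with $u=w$ give
$$\int_{X_t}\varphi_t\,\chi^n\geq\psi(t)\geq-C.$$
We may therefore choose $t_j\to0$ such that $\psi(t_j)$ tends to $\Lambda=\limsup_{t\to0}\psi(t)$, and $\varphi_{t_j}$ converges to some $u\in\cP_0$. By (\ref{KE}) and Fatou's lemma, $\int_{X_0}e^u\Omega_0\leq V$.

The functions $\varphi_{t_j}^\e$ converge to $u^\e$ and satisfy the hypothesis of Lemma \ref{usc}. Using in turn (\ref{mix}), Lemma \ref{usc}, (\ref{var}) on $X_0$, and (\ref{mix}) again, we find
\begin{align*}
(1-\e)\Lambda-C\e&\leq\limsup_jE_{t_j}(\varphi_{t_j}^\e)\leq E_0(u^\e)\\
&\leq\psi(0)+\int_{X_0}e^{u^\e}\Omega_0-V\leq\psi(0)+C\e.
\end{align*}
Letting $\e\to0$ gives $\Lambda\leq\psi(0)$. \qed

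\section{Proof of Theorem \ref{main}}

In this section we descend to the moduli space. There is a finite surjective morphism $\nu:B\to\Mbar$, where $B$ is a disjoint union of normal projective varieties, which is induced by a stable family $\cX\to B$; see \cite[Proposition 2.7]{K1}. As $\mathbb Q$-line bundles, $\nu^*\LCM$ is the Deligne pairing $\langle K_{\cX/B},\dots,K_{\cX/B}\rangle$.

Over an affine open subset of $B$, choose $\Omega_t$ as in Section 2. The forms $\Omega_t^{-1}$ define a smooth hermitian metric on $K_{\cX/B}$. Moriwaki \cite{M} proved that, for a flat projective morphism of complex varieties, smooth metrics induce a continuous metric on the Deligne pairing. Let $h_\Omega$ be the metric on $\nu^*\LCM$ obtained in this way. The K\"ahler-Einstein metric on $K_{X_t}$ is $e^{-\varphi_t}\Omega_t^{-1}$. By the change of metric formula for Deligne pairings,
\begin{equation}\label{hwp}
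\nu^*h_\WP=h_\Omega\,e^{-(n+1)\psi}.
\end{equation}

At singular fibers, (\ref{hwp}) is the definition of $h_\WP$. Its right side depends only on the variety $X_t$. Indeed, another choice of embedding replaces $\Omega_t$ by $e^g\Omega_t$ with $g$ smooth. This replaces $\varphi_t$ by $\varphi_t-g$ and $h_\Omega$ by $h_\Omega e^{-(n+1)E_t(g)}$. By the cocycle property of the energy, it replaces $\psi(t)$ by $\psi(t)-E_t(g)$.

Proposition \ref{cont} and (\ref{hwp}) show that $\varphi_\WP\circ\nu$ is continuous. The map $\nu$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. Therefore
$$\varphi_\WP\in C^0(\Mbar).$$

Finally, let $\Phi$ be a local weight of $h_\WP$, and let $B'\to B$ be a resolution. The pullback of $\Phi$ to $B'$ is continuous. It is psh over $B^\circ$, where its curvature is the Weil-Petersson form \cite{FS,Sch}, and so it is psh across the complementary analytic subset. Every germ of a holomorphic disc in $\Mbar$ lifts to $B'$ after a ramified cover. Hence $\Phi$ is subharmonic along discs, and it is psh by \cite[Theorem 5.3.1]{FN}.

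A psh function is determined by its values off a nowhere dense analytic subset. So $\varphi_\WP$ is the only $\omega_\FS$-psh extension of its restriction to the locus of manifolds, and in particular it is the function considered in \cite{SSW2}. The current $\omega_\FS+dd^c\varphi_\WP$ extends $\omega_\WP$. It is the only closed positive extension with continuous local potentials, because such currents put no mass on nowhere dense analytic subsets. \qed

\end{document}
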